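\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bs}{\mathbf s}
\newcommand{\bz}{\mathbf z}

\title[Digit complexity and irrationality exponent]{On the least complexity
of the expansion of a real number with a given irrationality exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p(\xi,b,n)$ be the subword complexity of the base-$b$ expansion of $\xi$.
For every $\mu\geq2$, we determine the least value of $\liminf p(\xi,b,n)/n$
among the numbers whose irrationality exponent is at most $\mu$. It equals
$(2\mu+1)/\mu^2$ for $2\leq\mu\leq2.3187\ldots$, is piecewise rational beyond,
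and reaches $1$ at $\mu=2.5099\ldots$. The upper limit behaves differently: it
stays at least $23/20$ for all exponents below this threshold.
\end{abstract}

\maketitle

\section{Introduction}

The digits of a constant such as $e$ are expected to look random in every
integer base, but very little can be proved about them. Its rational
approximations are far better understood. It is therefore natural to ask exactly
how much the quality of rational approximation tells us about the digits.

Let $b\geq2$ be an integer and let $\xi$ be an irrational number whose fractional
part has base-$b$ digits $\bx=x_0x_1\cdots$. The \emph{complexity}
$p(\xi,b,n)=p(\bx,n)$ is the number of distinct blocks of length $n$ in $\bx$. By
a theorem of Morse and Hedlund \cite{MH}, it is strictly increasing in $n$, so it
is at least $n+1$. The \emph{irrationality exponent} $\mu(\xi)\geq 2$ is the
supremum of those $\mu$ for which $|\xi-p/q|<q^{-\mu}$ has infinitely many
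rational solutions. Extending a result of Ferenczi and Mauduit \cite{FM} on
algebraic numbers, Adamczewski \cite{Ad} linked the two notions.

\medskip
\noindent{\bf\itshape Theorem A.} --- {\it If $\mu(\xi)=2$, then
$p(\xi,b,n)-n$ tends to infinity.}
\medskip

Bugeaud and Kim \cite{BK2} found the exact range in which this conclusion holds.
Set
$$\mu_*=\frac53+\frac{4\sqrt{10}}{15}=2.5099\ldots$$

\noindent{\bf\itshape Theorem BK.} --- {\it If $\mu(\xi)<\mu_*$, then
$p(\xi,b,n)-n$ tends to infinity. In every base there is a number $\xi$ with
$\mu(\xi)=\mu_*$ and $p(\xi,b,n)=n+1$ for all $n$.}
\medskip

The same authors obtained linear bounds in \cite{BK1,BK3}. Writing
$\mu=\mu(\xi)$, the latter paper gives
$$\liminf_{n\to\infty}\frac{p(\xi,b,n)}n\geq
1+\frac{-\mu^3+2\mu^2+\mu-1}{\mu^4-2\mu^3+3\mu^2-3\mu+1}.$$
This is $8/7$ for $\mu=2$, and is nontrivial for $\mu<2.246\ldots$. For the upper
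limit, \cite{BK3} gives a bound which decreases to $1$ at $\mu=2.324\ldots$.
Bugeaud, Kaneko and Kim \cite{BKK} give another, which is $4/3$ at $\mu=2$ and
decreases to $1$ at $\mu=2.2$.

The purpose of this paper is to find the best possible bound for the lower limit,
for every value of the exponent. It involves a function $\delta$, defined in
(\ref{delta}) below as the infimum of an explicit piecewise linear function on a
triangle.

\begin{theo}\label{main}
Let $b\geq2$ be an integer and let $\mu\geq2$. Every irrational number $\xi$ with
$\mu(\xi)\leq\mu$ satisfies
\begin{equation}\label{bound}
\liminf_{n\to\infty}\frac{p(\xi,b,n)}n\geq1+\delta(\mu).
\end{equation}
For every $b$ and every $\mu\in[2,\mu_*]$, equality holds for some $\xi$ with
$\mu(\xi)=\mu$.
\end{theo}

\begin{theo}\label{values}
The function $\delta$ has the following properties.
\begin{enumerate}
\item[(i)] For all $\mu\geq2$ we have
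$$1+\delta(\mu)\geq\frac{2\mu+1}{\mu^2},$$
with equality for $2\leq\mu\leq\mu_1:=(11+\sqrt{57})/8=2.3187\ldots$.
\item[(ii)] It is continuous and vanishes on $[\mu_*,\infty)$. On $[2,\mu_*]$ it
is strictly decreasing and lies between two positive constant multiples of
$\mu_*-\mu$.
\item[(iii)] For $\mu'<\mu_*$, the interval $[2,\mu']$ is a finite union of
intervals on each of which $\delta$ is given by an element of $\mathbb Q(\mu)$.
\end{enumerate}
\end{theo}

Thus the lower limit can approach $1$ as the exponent increases to $\mu_*$. The
upper limit cannot, although it can equal $1$ at $\mu_*$.

\begin{theo}\label{gap}
If $\mu(\xi)<\mu_*$, then $\limsup_{n\to\infty}p(\xi,b,n)/n\geq23/20$ for every
$b\geq2$.
\end{theo}

The lower bounds rest on Rauzy graphs \cite{Ra}, whose use in this problem is due
to \cite{BKK}, and on a desubstitution modelled on the study of Sturmian words in
\cite{BK2}. The main difficulty is the equality case of Theorem \ref{main}, where
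all rational approximations must be controlled, including those which do not come
from repetitions of digits. We do this with Hankel matrices and Pad\'e
approximants, following an idea used for automatic numbers in \cite{Bu,BHWY}.

Solving the inequality in Theorem \ref{values}(i) for $\mu$ gives the following
consequence.

\begin{coro}
If $\liminf p(\xi,b,n)/n=\lambda<\infty$, then
$\mu(\xi)\geq(1+\sqrt{1+\lambda})/\lambda$. This is best possible, in every base,
for each $\lambda\in[1.05,1.25]$.
\end{coro}

In particular, the lower limit is at least $5/4$ for $e$, for numbers with bounded
partial quotients, and for all the other numbers of exponent $2$ listed in
\cite{Ad}.

\section{A subtractive algorithm}\label{algo}

Throughout, we set $\rho=1/(\mu-1)$ and $\sigma=1-\rho$. The exponent $\mu_*$
corresponds to $\rho_*=\sqrt{10}-5/2=0.6622\ldots$.

A \emph{state} is a triple of real numbers $S=(w,u,v)$ with $0\leq w<u$ and $v>0$.
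We write $N=u+v$ and $\beta=u-w$. To $S$ we attach a state $S^-$ and a set of
pairs $R(S)$:
$$\begin{array}{llll}
\text{Case 1:}&u<v,&S^-=(w,u,v-u),&R(S)=\{(u,w+v)\};\\
\text{Case 2:}&\beta\leq v<u,&S^-=(v-\beta,v,u-v),&R(S)=\{(w,u),(u,w+v)\};\\
\text{Case 3:}&v<\beta,&S^-=(w,u-v,v),&R(S)=\{(w+v,u)\}.
\end{array}$$
If $u=v$, the algorithm stops and $R(S)=\{(0,u)\}$. The \emph{orbit} of $S$ is the
sequence $S,S^-,S^{--},\ldots$. The \emph{cost} of a pair $(j,L)$ is $\rho L-j$.
Let $\Gamma(S)$ be the supremum of the costs of all pairs attached to the states
of the orbit of $S$. Put
\begin{align*}
f_1(S)&=\rho(N+w)-u,\\
f_2(S)&=\max\{\rho N-w-v,\ \rho(N+w)-N\}=\max\{\beta,\rho w\}-\sigma N,\\
f_3(S)&=\rho(N+v)-w-v=\beta+\rho v-\sigma N,
\end{align*}
and define
\begin{equation}\label{delta}
\delta(\mu)=\inf_S\ \frac1N\max\bigl\{\Gamma(S),\ \min\{f_1(S),f_2(S),f_3(S)\}\bigr\}.
\end{equation}
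By homogeneity, one may assume $N=1$.

The three cases are inverted by the linear \emph{moves}
$$M_1S=(w,u,u+v),\quad M_2S=(w+v,u+v,u),\quad M_3S=(w,u+v,v).$$
The largest cost in $R(M_iS)$ is $f_1(S)$, $f_2(S)$ and $\beta-\sigma N$ for
$i=1,2,3$ respectively.

\begin{lem}\label{basic}
We have $0\leq\Gamma(S)\leq\rho\max\{u,v\}$. If $\Gamma(S)\leq t$, then
$$\mathrm{(A)}\ \ \rho(w+v)\leq t+u,\qquad\mathrm{(B)}\ \ \rho u\leq t+w+v,\qquad
\mathrm{(C)}\ \ \rho w\leq t+v.$$
Conversely, if these inequalities hold and $\min\{u,v\}\leq t$, then
$\Gamma(S)\leq t$.
\end{lem}

\begin{proof}
Each cost in $R(S)$ is at most $\rho\max\{u,v\}$. This quantity is nonincreasing
along the orbit, and tends to $0$ if the orbit is infinite. The first assertion
follows.

Inequalities (A) and (B) are either trivial or implied by the costs in $R(S)$.
Inequality (C) is trivial if $u\leq v$. In Case 2 it is (A) for $S^-$. In Case 3
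it is (C) for $S^-$, and Case 3 cannot occur indefinitely.

For the converse, suppose first that $u\leq t$. The costs in the initial run of
Case 1 are at most $t$ by (A), and after this run $\max\{u,v\}\leq t$. Suppose now
that $v\leq t<u$. The costs in the initial run of Case 3 are at most $t$ by (B).
After this run, either $\max\{u,v\}\leq t$ or we are in Case 2. There both costs
are at most $v$, and the next state has $u\leq t$ and satisfies (A), because of
(C).
\end{proof}

Inequality (B) can be written $(1+\rho)u\leq t+N+w$. Hence
\begin{equation}\label{f1}
\Gamma(S)\leq t\ \text{ and }\ f_1(S)\leq t\quad\Longrightarrow\quad
t\geq\omega(N+w),\qquad\omega:=\frac{\rho^2+\rho-1}{2+\rho}.
\end{equation}
The number $\omega$ increases with $\rho$ and exceeds $0.0378$ for
$\rho\geq\rho_*$.

Every pair above has $0\leq L\leq2N$ and $j\geq0$. So $\delta$ is a $2$-Lipschitz
function of $\rho$. Moreover, replacing $\rho$ by $\rho'<\rho$ multiplies $\delta$
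by at most $\rho'/\rho$. Thus $\delta$ is continuous and nonincreasing in $\mu$,
and strictly decreasing where it is positive.

\begin{proof}[Proof of Theorem \ref{values}(i)]
Note that $(2\mu+1)/\mu^2-1=(2\rho^2-1)/(1+\rho)^2$. We may assume $2\rho^2>1$.
Given $\Gamma(S)\leq t$ and $f_i(S)\leq t$, we must prove that
\begin{equation}\label{goal}
(2\rho^2-1)N\leq(1+\rho)^2t.
\end{equation}
For $i=1$ this follows from (\ref{f1}), since $2+\rho\leq(1+\rho)^2$ and
$\rho^2+\rho-1\geq2\rho^2-1$.

Put $y=w+v\leq N$. For $i=3$ we have $\rho N+\rho v\leq t+y$, and
$\rho y\leq t+(1+\rho)v$ by (C). Eliminating $v$ gives
$\rho(1+\rho)N\leq(1+2\rho)t+(1+\rho-\rho^2)y$. Hence
$(2\rho^2-1)N\leq(1+2\rho)t$.

For $i=2$, both $\beta$ and $\rho w$ are at most $t+\sigma N$. There are three
cases.
\begin{itemize}
\item If $v<\beta$, then $\rho N\leq\rho(w+2\beta)\leq(1+2\rho)(t+\sigma N)$. So
again $(2\rho^2-1)N\leq(1+2\rho)t$.
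\item If $\beta\leq v<u$, then $\rho u\leq t+w$. With (A), this gives
$\rho^2N\leq(1+2\rho)t+(1+\rho-\rho^2)w$. Inserting $\rho w\leq t+\sigma N$ yields
(\ref{goal}).
\item If $u\leq v$, then $(1+\rho)u\leq t+y$. This is (B) for $S^-$ if $u<v$, and
follows from $\rho u\leq t$ if $u=v$. With (A), it gives
$(\rho^2+\rho-1)y\leq(2+\rho)t$. Since $\rho N\leq t+y$, we get
$\rho(\rho^2+\rho-1)N\leq(1+\rho)^2t$. Finally,
$\rho(\rho^2+\rho-1)=2\rho^2-1+(1+\rho)\sigma^2$.
\end{itemize}

We now prove equality. Put $\theta=\mu-1$. The condition $\mu\leq\mu_1$ means
$4\theta^2-3\theta-3\leq0$. By continuity, we may assume $\theta\neq1$ and
$\theta\neq5/4$. Take
\begin{equation}\label{extremal}
t=2-\theta^2,\qquad S=(\theta^2+\theta-1,\ \theta^2+\theta,\ \theta+1).
\end{equation}
Then $N=\mu^2$, $\sigma<1/4<t$ and $f_2(S)=t$. It remains to show that
$\Gamma(S)\leq t$.

The state $S$ is in Case 2, and both its costs equal $t$. The next state
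$S_1=(\theta,\theta+1,1-t)$ is in Case 3, has cost $t+\rho-\theta\leq t$, and
satisfies (A), (B), (C). If $t\geq1/2$, Lemma \ref{basic} concludes. Otherwise the
orbit continues with
$$S_2=(\theta,\theta+t,1-t),\quad S_3=(1-2t,1-t,\theta-1+2t),\quad
S_4=(1-2t,1-t,e),$$
where $e=4+\theta-3\theta^2>0$. The costs of $S_2$ are $\rho(\theta+t)-\theta\leq t$
and $\sigma-t<0$, and the cost of $S_3$ is $t$. The state $S_4$ inherits (A) from
$S_3$, and satisfies (B) because its $\beta$ is $t$. For $S_4$, inequality (C)
reads $(\theta+1)(4\theta^2-3\theta-3)\leq0$, which is our assumption. If
$e\leq t$, Lemma \ref{basic} concludes.

If $e>t$, then $t>1/3$, and $e\neq1-t$ because $\theta\neq5/4$. So $S_4$ is in Case
1 or 2, with costs at most $t$. The state $S_4^-$ has $\beta=t$, $w<t$ and
$v=|1-t-e|<t$. It inherits (A) from (A) or (C) for $S_4$, and it clearly satisfies
(B) and (C). Lemma \ref{basic} concludes again.
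\end{proof}

\begin{proof}[Proof of Theorem \ref{values}(ii)]
The map $M=M_3M_2^3$ sends $(w,u,v)$ to $(w+2u+2v,5u+3v,2u+v)$. Its eigenvalues
are $1$ and $3\pm\sqrt{10}$, and the largest has eigenvector
$$E=\bigl((1+\sqrt{10})/3,\ 1+\sqrt{10}/2,\ 1\bigr).$$
This state corresponds to the extremal Sturmian word of \cite{BK2}. Its orbit
consists of multiples of $M_2E$, $M_2^2E$, $M_2^3E$ and $ME$. The seven pairs
$(j,L)$ attached to these states have ratios $j/L$ equal to
$$2/3,\quad0.72\ldots,\quad0.80\ldots,\quad0.72\ldots,\quad0.87\ldots,\quad
\rho_*,\quad0.92\ldots.$$
The sixth pair is $(3u+2v,\,w+4u+3v)$, evaluated at $E$. Thus $\Gamma(E)=0$ and
$f_2(E)\leq0$ when $\rho=\rho_*$. Hence $\delta(\mu_*)=0$, and
\begin{equation}\label{upper}
\delta\leq2(\rho-\rho_*)\qquad(\rho\geq\rho_*).
\end{equation}

For the reverse inequality, let $\rho\geq\rho_*$, $t>0$ and $\Gamma(S)\leq t$. Read
the orbit of $S$ backwards, as a sequence of moves. We first show that certain
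patterns of moves occur only at states with $N=O(t)$. For $M_1$ this is
(\ref{f1}). For the other patterns, we replace $\rho$ by $0.66$, which weakens all
our inequalities. By compactness, it suffices to show that for $t=0$ they force
$w=\beta=v=0$.

Suppose that $M_2$ is applied four times, starting from $(w,u,v)$. The first and
fourth moves give $0.66\beta\leq0.34(w+v)$ and $0.28w+0.3v\leq0.38\beta$. This
forces $w=\beta=v=0$.

Suppose that the moves are $M_3$, then $m\leq2$ times $M_2$, then $M_3$, then $M_2$
or $M_3$. Let $(w,u,v)$ be the state after the first of them. Then $v\leq\beta$,
and $0.66w\leq v$ by (C). For $m=0,1,2$, the last move gives respectively
$$0.66\beta+0.32v\leq0.34w,\qquad0.98\beta\leq0.02w+0.34v,\qquad
0.64\beta\leq0.36w+0.02v.$$
In each case $w\geq1.7v$, which again forces $w=\beta=v=0$.

So, above a size $O(t)$ and apart from a bounded number of moves at either end,
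the sequence of moves is periodic with period $M_2,M_2,M_2,M_3$. (Compare the
isolation of $\mu_*$ among Sturmian numbers \cite{BK2,OW}.) Along the orbit, $N$ is
divided by at most $2$ at each step, and it eventually falls below $4t$. Hence
either $N(S)=O(t)$, or the orbit contains states $P$, $Q=M^kP$ and $M_2^3Q$ with
$N(P)=O(t)$ and $N(S)=O(N(Q))$. In the second case, $Q=(w,u,v)$ is within $O(t)$ of
a multiple of $E$. Therefore
$$t\geq\rho(w+4u+3v)-(3u+2v)=(\rho-\rho_*)(w+4u+3v)+O(t).$$
In both cases $(\rho-\rho_*)N(S)=O(t)$, with an absolute constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{values}(iii)]
Choose a rational $\delta_0$ with $0<\delta_0<\delta(\mu')$. Take $N=1$ and
$t\geq\delta_0$. As long as $\min\{u,v\}>t$, each step decreases $N$ by more than
$\delta_0$, so there are at most $1/\delta_0$ such steps. After them, Lemma
\ref{basic} decides whether $\Gamma\leq t$. Thus $\delta(\mu)$ is the infimum of $t$
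over a finite union of polyhedra in $(w,u,t)$, defined by linear inequalities with
coefficients in $\mathbb Q[\rho]$. Fourier--Motzkin elimination of $w$ and $u$ gives
the result.
\end{proof}

We end this section by choosing the states used in our construction.

\begin{lem}\label{select}
Let $\mu\in[2,\mu_*]$ and $\eps>0$. For every large prime $N$, there are an integer
state $S$ with $u+v=N$ and an integer $t\leq(\delta(\mu)+\eps)N$ such that
$\Gamma(S)\leq t$ and one of the following holds:
$$\mathrm{(I)}\ \ f_2(S)\leq t;\qquad\qquad
\mathrm{(II)}\ \ f_3(S)\leq t\ \text{ and }\ 2\beta<\sigma N.$$
\end{lem}

\begin{proof}
We first find a real state with these properties. If $\mu\leq\mu_1$, the state
(\ref{extremal}) satisfies (I), after a slight change of $\theta$ if necessary.

If $\mu>\mu_1$, then $\sigma>0.24$ and $\delta<1/20$. Moreover $\delta<\omega$: for
$\rho\geq0.68$ we have $\omega>1/20$, and for $\rho\leq0.68$ we use (\ref{upper}).
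Take $S$ and $t$ with $t/N$ slightly larger than $\delta$, $\Gamma(S)\leq t$ and
$f_i(S)\leq t$. By (\ref{f1}), $i\neq1$. If $i=2$ we are done. If $i=3$, then
$\Gamma(M_3S)\leq t$ and
$$f_2(M_3S)=\max\{f_3(S),\ \rho w-\sigma(N+v)\}.$$
If this is at most $t$, then $M_3S$ satisfies (I). Otherwise (C) gives
$\rho v>\sigma N$. Then $\beta<f_3(S)\leq t<N/20$, so $S$ satisfies (II).

Now follow the orbit until it stops or $\max\{u,v\}\leq\eps N$. Increase $w$
slightly, so that no equality $\beta=v$ occurs before that point. All nearby states
then go through the same cases up to that point, and Lemma \ref{basic} bounds their
remaining costs. So the required inequalities hold on an open set of states, with
$t+2\eps N$ in place of $t$. After rescaling, this set contains an integer state
with any given large sum $u+v$. Since $\eps$ is arbitrary, the lemma follows.
\end{proof}

\section{Repetitions in words with few factors}

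Positions in a word are numbered from $0$. A word has a \emph{repetition} $(j,L)$
if its factor of length $L$ at position $j$ also occurs at an earlier position. The
repetition is \emph{maximal} if the two occurrences are followed by different
letters.

A \emph{frame} of an infinite word $\bx$ is a factorization
$$\bx=TWY,\qquad Y=Y_1Y_2\cdots,\quad Y_i\in\{U,V\},$$
where $U$ and $V$ are nonempty words with different last letters and $W$ is a
proper suffix of $U$. Its state is $(w,u,v)=(|W|,|U|,|V|)$. Let $K$ be the longest
common prefix of $UV$ and $VU$, and put
$$\ell=|K|,\qquad\kappa=N-\ell\geq1,\qquad k=|T|+\kappa.$$
The word $UK$ is a prefix of $UVU$, and $VK$ is a prefix of $VUV$. So both begin
with $K$. It follows that \emph{every infinite product of $U$ and $V$ begins with
$K$, and the next letter is determined by the first block and is different for $U$
and for $V$}.

\begin{lem}\label{descent}
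Suppose that $\max\{u,v\}\geq\kappa$. Then $u\neq v$, and $\bx$ has a frame with the
same $T$ and $\kappa$ and with state $S^-$. Its first block is $U^-$ in Case 1 and
$V^-$ in Cases 2 and 3. For each $(j,L)\in R(S)$, the word $WY$ has a repetition
$(j,L-\kappa)$. This repetition is maximal for the pair $(w,u)$, for the pair
$(u,w+v)$ if $Y_1=V$, and for the pair $(w+v,u)$ if $Y_1=U$.
\end{lem}

\begin{proof}
Since $\ell\geq\min\{u,v\}$, one of $U,V$ is a prefix of the other, and $u\neq v$.
Removing this prefix gives a new pair, for which $\ell^-=\max\{u,v\}-\kappa$. Below,
$Y'$ is a product of the new blocks $U^-$ and $V^-$.

In Case 1, write $U=U^-$, $V=UV^-$ and $Y=U^-Y'$. Compare $WY$ at position $0$ with
$WY'$ at position $u$. They agree on at least $w+\ell^-$ letters. There is equality
if $Y'$ begins with $V^-$, that is, if $Y_1=V$.

In Case 2, write $V=U^-$, $U=VV^-$, $W=W^-V^-$ and $Y=U^-Y'$. The words $V^-Y$ and
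$Y$, at positions $w^-$ and $w$, agree on exactly $\ell^-$ letters. The words
$W^-V^-Y$ and $W^-Y'$, at positions $0$ and $u$, agree on at least
$w^-+\ell^-=w+v-\kappa$ letters, with equality if $Y_1=V$.

In Case 3, write $V=V^-$, $U=VU^-$ and $Y=V^-Y'$. The words $Y$ and $Y'$, at
positions $w$ and $w+v$, agree on at least $\ell^-$ letters, with equality if
$Y_1=U$.
\end{proof}

\begin{lem}\label{costs}
Let $\bx$ be the digit sequence of $\xi$, and let $\mu>\mu(\xi)$. There is a
constant $C$ such that every frame of $\bx$ satisfies $\Gamma(S)\leq k+C$ and
$f_i(S)\leq k+C$, where $i=1,2,3$ according as $Y$ begins with $U$, $VU$ or $VV$. In
particular, $\delta(\mu)N\leq k+C$.
\end{lem}

\begin{proof}
As in \cite{Ad}, a repetition $(j,L)$ of $\bx$ gives a rational number with
denominator less than $b^j$ within $b^{-j-L}$ of $\xi$. Hence $\rho L-j\leq C$ for
some constant $C\geq0$. A repetition $(j,L-\kappa)$ of $WY$ thus gives
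$\rho L-j\leq k+C$.

Apply Lemma \ref{descent} until $\max\{u,v\}<\kappa$. The remaining costs are less
than $\kappa$ by Lemma \ref{basic}. So $\Gamma(S)\leq k+C$. Finally, $WY$ has the
repetition $(u,w+\ell)$ if $Y$ begins with $U$. It has the repetitions $(w+v,\ell)$
and $(N,w+\ell)$ if $Y$ begins with $VU$, and $(w+v,v+\ell)$ if $Y$ begins with $VV$.
\end{proof}

\begin{lem}\label{rauzy}
If $\bx$ is not eventually periodic and $p(\bx,n+1)=p(\bx,n)+1$, then $\bx$ has a
frame with $\ell\geq n$ and $k=p(\bx,n)-n+1$.
\end{lem}

\begin{proof}
Consider the Rauzy graph, whose vertices and edges are the factors of lengths $n$
and $n+1$. One vertex $A$ has two outgoing edges, and all others have one. The path
traced by $\bx$ uses both edges infinitely often. So they extend to two simple
cycles, which meet at a vertex $A'$ and then run together along $e\geq0$ edges to
$A$.

Label each edge by its first letter, and let $U$ and $V$ be the labels of the cycles
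read from $A'$. These words have different last letters, and $\ell=n+e$. The two
cycles together have $N-e-1$ vertices. The path of $\bx$ visits each other vertex
exactly once and then enters one of the cycles, say $U$. This gives a frame with
$|T|=p(\bx,n)-(N-e-1)$.
\end{proof}

\begin{proof}[Proof of (\ref{bound})]
Write $p(n)=p(\xi,b,n)$. Since $\delta\leq1/4$, we may assume that
$\liminf p(n)/n<\lambda$ for some $\lambda<2$. Then $p(n+1)=p(n)+1$ for infinitely
many $n$. Let $n_1$ be large with $p(n_1)<\lambda n_1$, and let $n$ be the last such
integer below $n_1$. From $n+1$ to $n_1$, the function $p$ grows by at least $2$ at
each step. Hence $p(n+1)<\lambda(n+1)$.

For $\mu'>\mu$, Lemmas \ref{costs} and \ref{rauzy} give
$\delta(\mu')n\leq p(n)-n+O(1)$. Thus $\lambda\geq1+\delta(\mu')$, and we let $\mu'$
tend to $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
Fix $\mu$ with $\mu(\xi)<\mu<\mu_*$, and put $\gamma=3/20$. Suppose that
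$p(n)\leq(1+\gamma)n$ for all large $n$. By Lemma \ref{rauzy}, there are frames with
arbitrarily large $\ell$ such that
\begin{equation}\label{inv}
p(\ell)-\ell\geq k-1.
\end{equation}

If $VV$ does not occur in $Y$, we regroup the blocks using the pair $(U,UV)$ when
$Y_1=U$, and the pair $(UV,U)$ when $Y_1=V$. If $UU$ does not occur in $UY$, we use
the pair $(VU,V)$. These operations are the moves $M_1,M_2,M_3$. They keep $k$ fixed,
increase $\ell$, do not decrease $w$, and preserve (\ref{inv}). Since
$0<\delta(\mu)N\leq k+C$, after finitely many of them we reach a \emph{critical}
frame, in which $VV$ occurs in $Y$ and $UU$ occurs in $UY$.

For a critical frame, put $m=\min\{u,v\}$ if $UU$ occurs in $Y$, and $m=\min\{w,v\}$
otherwise. For $1\leq i\leq m$, the suffixes of length $\ell+i$ of $UK$ and $VK$ are
distinct, and each has two right extensions in $\bx$. Therefore
\begin{equation}\label{crit}
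k+m-1\leq p(\ell+m+1)-(\ell+m+1)\leq\gamma(N+m).
\end{equation}
With $t=k+C$, inequality (A) gives $\rho N\leq t+(1+\rho)u$, while (B) and (C) give
$\rho^2N\leq(1+\rho)t+(1+\rho+\rho^2)v$. Hence $k+\min\{u,v\}\geq N/5-C$. As
$(1-\gamma)/5>\gamma$, it follows from (\ref{crit}) that $m\neq\min\{u,v\}$ when $N$
is large.

So $UU$ does not occur in $Y$, $Y_1=U$, and $m=w<v$. We form a new frame with
$T'=TW$, $W'=U$ and the pair $(VU,V)$. It has $k'=k+w$ and $\ell'=\ell+v$, so it
satisfies (\ref{inv}) by (\ref{crit}). From $f_1(S)\leq k+C$ and (\ref{crit}), we
get
$$w'=u\geq\rho(N+w)-k-C\geq(\rho/\gamma-1)k'-O(1).$$
The next critical frame therefore satisfies $w\geq(\rho/\gamma-1)k-O(1)$. It too has
$Y_1=U$ and $m=w$. Applying (\ref{crit}) and (\ref{f1}) to it, we obtain
$$\gamma(N+w)\geq\frac\rho\gamma\,k-O(1)\geq\frac{\rho\omega}\gamma(N+w)-O(1).$$
This is impossible for large $N$, because $\rho\omega>0.025>\gamma^2$.
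\end{proof}

\section{Linear relations in binary words}

For a word $\bs=s_0s_1\cdots$ over $\{0,1\}$ and a polynomial
$c=\sum c_qX^q\in\mathbb Q[X]$, put $(c\cdot\bs)_h=\sum_qc_qs_{q+h}$. We call
$c\neq0$ a \emph{relation of length $n$} for $\bs$ if $(c\cdot\bs)_h=0$ for
$0\leq h<n$. Repetitions give relations of the form $X^j-X^i$. Our aim is to build
words in which no other relation does better.

Let $S$ be an integer state with $\gcd(u,v)=1$. Its orbit ends at $(0,1,1)$. Start
from the pair of words $(0,1)$ and retrace the orbit, replacing $(U,V)$ by $(U,UV)$,
$(UV,U)$ or $(VU,V)$ at a move $M_1$, $M_2$ or $M_3$. We obtain words $U,V$ of
lengths $u,v$ such that
\begin{equation}\label{standard}
\{UV,VU\}=\{K01,K10\}.
\end{equation}
Thus $\kappa=2$. Let $W$ be the suffix of $U$ of length $w$.

\begin{prop}\label{word}
Let $S$ and $t$ be as in Lemma \ref{select}. There is a word $\bs=WY_1Y_2\cdots$,
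with $Y_i\in\{U,V\}$, all of whose relations of degree $j$ and length $n$ satisfy
$$\rho n-j\leq t+O(1+j/N).$$
The implied constant is absolute.
\end{prop}

The main step concerns relations longer than $N$.

\begin{lem}\label{hankel}
Let $(w,u,v)$ be an integer state with $\gcd(u,v)=1$ and $N\geq4$, and let $U,V$ be
binary words of lengths $u,v$ satisfying (\ref{standard}). There is a word
$\bs=WY_1Y_2\cdots$, with $Y_i\in\{U,V\}$ and $Y_1Y_2Y_3=VUU$, with the following
property. If $\bs$ has a relation of degree $j$ and length $n\geq N+D$, where
$D=\lfloor4j/N\rfloor+5$, then
$$\rho n-j\leq\max\{\rho w,\ \rho(w+v)-u,\ \rho N-w-v,\ \rho u-w\}-\sigma N+2D.$$
\end{lem}

\begin{proof}
\emph{Choice of the word.} For $m\geq0$, let $a_m=1$ if $m+1$ is a power of $2$, and
$a_m=0$ otherwise. This is the $m$-th Catalan number modulo $2$. The Hankel
determinants of the Catalan numbers with shifts $0$ and $1$ all equal $1$ (see
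\cite{Ai}). Hence, for every $\nu$, the matrices
\begin{equation}\label{cat}
(a_{i+l})_{0\leq i,l\leq\nu}\quad\text{and}\quad(a_{i+l+1})_{0\leq i,l\leq\nu}
\end{equation}
are invertible. So there is a unique vector $y^{(\nu)}=(y_0,\ldots,y_\nu)$ with
$y_\nu=1$ and $\sum_ia_{i+l}y_i=0$ for $1\leq l\leq\nu$. If $\nu+1$ is a power of
$2$, this vector is $(0,\ldots,0,1)$.

We choose $g_m\in\{0,1\}$ so that
\begin{equation}\label{pivot}
\sum_{0\leq i,l\leq\nu}g_{i+l}\,y^{(\nu)}_iy^{(\nu)}_l\neq0\qquad(\nu\geq0).
\end{equation}
Take $g_m=1$ for odd $m$. The sum in (\ref{pivot}) is $g_{2\nu}$ plus terms involving
earlier $g_m$, so $g_{2\nu}$ can be chosen inductively. When $\nu+1$ is a power of
$2$, the sum is just $g_{2\nu}$, which is therefore $1$. Consequently $g_m=1$
whenever $a_m=1$ or $a_{m+1}=1$. Put also $a_m=g_m=1$ for $m<0$.

Let $R_m=w+mN$. We define a two-sided product of blocks by their starting positions:
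\begin{itemize}
\item $Y_{2m}$ starts at $R_m-u$ if $a_m=1$, and at $R_m-v$ otherwise;
\item $Y_{2m+1}$ starts at $R_m$ if $g_m=1$, and at $R_m+u-v$ otherwise.
\end{itemize}
Consecutive starting positions differ by $u$ or $v$, and the block is $U$ or $V$
accordingly. We have $Y_0Y_1Y_2Y_3=UVUU$, with $Y_1$ starting at $w$. Let $\bs$
consist of the letters at nonnegative positions. After a shift by $N$, the starting
positions are the following, with the indicated multiplicities:
\begin{equation}\label{starts}
\begin{array}{llll}
V:&R_m\ \ [a_m],&R_m+u\ \ [g_m-a_m],&R_m+2u\ \ [1-g_m];\\
U:&R_m+v\ \ [a_m],&R_m\ \ [g_{m-1}-a_m],&R_m+u\ \ [1-g_m].
\end{array}
\end{equation}

\emph{The equations.} Identify words with their generating series in $z$. For any
one-sided product $Y$ of blocks, let $E_U$ and $E_V$ be the sums of $z^P$ over the
starting positions $P$ of the blocks $U$ and $V$. Then $Y=U(z)E_U+V(z)E_V$ and
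$(1-z^u)E_U+(1-z^v)E_V=1$. With (\ref{standard}), this gives
\begin{equation}\label{series}
\begin{aligned}
(1-z^u)Y&=U(z)\pm z^{N-2}(1-z)E_V,\\
(1-z^v)Y&=V(z)\mp z^{N-2}(1-z)E_U.
\end{aligned}
\end{equation}

Let $c$ be a relation as in the statement, and put $j_1=j+D$ and $n_1=n-D\geq N$.
Every nonzero multiple $c'$ of $c$ of degree less than $j_1$ is a relation of length
$n_1$. Since $D>2(j_1/N+1)$, we can choose $c'$ so that $d=(X-1)c'$ has $d_q=0$ for
all $q\equiv0$ and all $q\equiv u$ modulo $N$. We set $d_q=0$ for $q<0$.

Use (\ref{series}) to expand $(c'\cdot\bs)_{\lambda-1}-(c'\cdot\bs)_{\lambda-1-u}=0$.
We find that the sum of $d_{P+N-\lambda}$ over the starting positions $P$ of the
blocks $V$ vanishes for $u<\lambda\leq n_1$. The same holds for the blocks $U$ and
$v<\lambda\leq n_1$. Put
$$F(\lambda)=\sum_{m\in\mathbb Z}\bigl(a_md_{R_m-\lambda}+g_md_{R_m+u-\lambda}\bigr),
\qquad G(\lambda)=\sum_{m\in\mathbb Z}d_{R_m-\lambda}.$$
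The function $G$ has period $N$. By (\ref{starts}), our equations are
\begin{align*}
F(\lambda)-F(\lambda-u)+G(\lambda-2u)&=0\qquad(u<\lambda\leq n_1),\\
F(\lambda-v)-F(\lambda)+G(\lambda-u)&=0\qquad(v<\lambda\leq n_1).
\end{align*}
Compare the first at $\lambda$ with the second at $\lambda-u$. This shows that $F$
agrees on $[1,n_1]$ with a function $\Lambda$ of period $N$. Moreover,
\begin{equation}\label{circle}
\Lambda(\lambda)=\Lambda(\lambda-u)-G(\lambda-2u)
\end{equation}
for all $\lambda$. Indeed, use the first equation for $u<\lambda\leq N$, and the
second at $\lambda-u$ for $N<\lambda\leq N+u$.

\emph{Elimination.} Since $u$ generates $\mathbb Z/N\mathbb Z$, there is $x\in[0,N)$
such that $d$ is nonzero on the residue class of $x$ but vanishes on the classes of
$x+u$ and $x+2u$. The definition of $F$ then gives $\Lambda(w-x-u)=0$. Two
applications of (\ref{circle}) give
\begin{equation}\label{zero}
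\Lambda(w-x)=\Lambda(w-x+u)=0.
\end{equation}
Put $y_i=d_{x+iN}$, and let $\nu$ be the last index with $y_\nu\neq0$. Thus
$j_1\geq x+\nu N$. By (\ref{zero}),
\begin{equation}\label{rows}
\sum_ia_{i+l}y_i=0\qquad\text{whenever }1\leq w-x+lN\leq n_1.
\end{equation}
We claim that $\nu\geq1$ and that $j_1\geq j_0+\nu N$ and $n_1\leq L_0+\nu N$ for one
of the pairs
$$(j_0,L_0)=(0,w),\quad(u,w+v),\quad(w+v,N),\quad(w,u).$$
This gives $\rho n_1-j_1\leq\rho L_0-j_0-\sigma N$, which proves the lemma.

If $x<w$, the first matrix in (\ref{cat}) shows that (\ref{rows}) cannot hold for all
$l\in[0,\nu]$. So $n_1<w+\nu N$. Hence $\nu\geq1$, and the first pair works.

If $x\geq w$, the second matrix shows likewise that $n_1<w-x+(\nu+1)N$. Again
$\nu\geq1$. If $x\geq u$, the second pair works.

Finally, let $w\leq x<u$ and put $x'=x+v<N$. If $j_1\geq x'+\nu N$, the third pair
works. If $n_1<w-x'+(\nu+1)N$, the fourth pair works. Suppose that neither happens.
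Then (\ref{rows}) holds for $1\leq l\leq\nu$, so $y$ is a nonzero multiple of
$y^{(\nu)}$. The numbers $y'_i=d_{x'+iN}$ vanish for $i\geq\nu$. By (\ref{zero}), we
have $F(w-x'+lN)=0$ for $1\leq l\leq\nu+1$, that is,
$$\sum_{i<\nu}a_{i+l}y'_i+\sum_{i\leq\nu}g_{i+l-1}y_i=0.$$
Multiply by $y_{l-1}$ and sum over $l$. The terms in $y'$ disappear by (\ref{rows}),
and what remains contradicts (\ref{pivot}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{word}]
In case (I), take the word of Lemma \ref{hankel}. The quantities $\rho w-\sigma N$,
$\rho N-w-v-\sigma N$ and $\rho u-w-\sigma N$ are at most $f_2(S)$. Also
$\rho(w+v)-u\leq t$ by (A). This proves the required bound for $n\geq N+D$.

In case (II), apply Lemma \ref{hankel} to the state $(0,v,u)$ and the pair $(V,U)$.
The resulting word begins with $UVV$. Let $\bs$ be obtained by deleting its first
$\beta$ letters. A relation of degree $j$ for $\bs$ gives one of degree $j+\beta$ for
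the original word. So, for $n\geq N+D+4$,
$$\rho n-j\leq\max\{0,\ \rho u-v,\ \rho N-u,\ \rho v\}+\beta-\sigma N+O(1+j/N).$$
The terms $0$, $\rho N-u$ and $\rho v$ contribute at most $f_3(S)$. The remaining term
contributes $(\rho w-v)+(1+\rho)\beta-\sigma N$, which is at most $t$ by (C) and (II).

In both cases $Y_1=V$ and $\rho N-w-v\leq t$. This settles the relations with
$n<N+D+4$ and $j\geq w+v-1$. It remains to consider $j\leq w+v-2$.

We use the fact that the successive repetitions form an unbroken chain; compare
\cite{BK2,BL}. More precisely, the orbit of $S$ supplies pairs $(j_i,L_i)$ with
$j_1=1$ and $j_{i+1}=L_i$, such that each $(j_i,L_i-2)$ is a maximal repetition of
$\bs$. The last $L_i$ is $u$ if $Y_1=U$, and $w+v$ if $Y_1=V$. This follows from Lemma
\ref{descent} by induction, starting with the empty chain at $(0,1,1)$. Indeed, the
chain for $S^-$ ends at $u$, $w$ or $w+v$ in Cases 1, 2, 3, and the maximal
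repetitions listed in that lemma extend it as required.

Let $c$ be a relation of degree $j\leq w+v-2$ and length $n$. Take the first $i$ with
$L_i\geq j+2$, so that $j_i\leq j+1$. The corresponding binomial $c'$ has degree
$j_i$, and $c'\cdot\bs$ has its first nonzero term at $L_i-2$. Following Massey
\cite{Ma}, we compute $(cc'\cdot\bs)_{L_i-2-j}$ in two ways. It is nonzero if we apply
$c'$ first. Applying $c$ first, we deduce that $n\leq j_i+L_i-2-j<L_i$. Hence
$\rho n-j\leq\rho L_i-j_i+1\leq t+1$.
\end{proof}

\section{Linear relations and rational approximations}

We first record how the absence of relations bounds rational approximations. We write
$\|\cdot\|$ for the distance to the nearest integer.

\begin{lem}\label{pade}
Let $1\leq n<h$, and let $\by$ be a binary word with no relation of length $h$ and
degree at most $n$. Let $Z>4(h+1)!^2$ be an integer, and put
$\eta=\sum y_iZ^{-i-1}$. Then $\|q\eta\|\geq Z^{-h-1}$ for all integers $q$ with
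$1\leq q\leq Z^{n-1}$.
\end{lem}

\begin{proof}
Put $f=\sum y_iX^{-i-1}$. For a polynomial $Q$, let $P$ be the polynomial part of
$Qf$. Then $Qf-P=\sum_i(Q\cdot\by)_iX^{-i-1}$. The polynomials $Q$ of degree at most
$h$ with $Qf-P=O(X^{-n-1})$ form a space of dimension at least $h+1-n$. By Cramer's
rule, it has a basis with integer coefficients bounded by $h!$.

Suppose that $|q\eta-p|<Z^{-h-1}$. For each $Q$ in this basis,
$$|qP(Z)-pQ(Z)|\leq2(h+1)!\,Z^{-2}+(h+1)!\,Z^{-1}<1,$$
so this integer is zero. For two basis elements, the polynomial $Q_1P_2-Q_2P_1$ thus
vanishes at $Z$. Its coefficients are integers bounded by $Z/2$, so it is zero. Hence
all the fractions $P/Q$ equal one reduced fraction $P_0/Q_0$.

By the dimension count, the space contains $Q_0H$ for some $H$ of degree at least
$h-n$. Then $\deg Q_0\leq n$ and $Q_0f-P_0=O(X^{-h-1})$. This contradicts the
hypothesis.
\end{proof}

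Fix $\mu\in[2,\mu_*]$. For each $r\geq r_0$, with $r_0$ large, choose a prime
$N_r\in[r^4,2r^4]$. Lemma \ref{select} gives states $S_r$ of sum $N_r$ and integers
$t_r$. Increasing $t_r$ if necessary, we may assume that $r^3\leq t_r\leq N_r$ and
$t_r/N_r\to\delta(\mu)$. Let $U_r$, $V_r$ and $\bs_r$ be the words of Proposition
\ref{word}. Let $B_r$ be the shortest prefix of $\bs_r$ which has length at least
$rN_r$ and ends at the end of a block. Let $\varphi_r$ be the morphism
$0\mapsto U_rV_r$, $1\mapsto V_rU_r$.

Finally, let the $T_r$ be independent uniformly random binary words of lengths $t_r$.
We define infinite words $\by_r$ by
$$\by_r=T_r\,B_r\,\varphi_r(\by_{r+1}).$$

\begin{lem}\label{random}
Fix $\eps\in(0,1/2)$. Almost surely, for all large $r$ and all
$h\in[r^2,r^3N_r/2]$, the word $\by_r$ has no relation of length $h$ and degree at
most $(\rho-\eps)h$.
\end{lem}

\begin{proof}
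We omit the index $r$ from $t$, $N$ and $B$. Suppose that $c$ is such a relation. Let
$j$ be its degree, let $X^i$ be its lowest monomial, and put
$g=\lfloor\eps h/4\rfloor$.

Suppose first that $i+g\leq t$. The letters at positions $[i,j+h)$ satisfy a linear
recurrence of order $j-i$ which can be run backwards. The difference of two such
strings satisfies a recurrence of order $2(j-i)$ of the same kind. Since $h-g\geq j$,
it follows that, for given $i$ and $j$, the $g$ random letters at positions $[i,i+g)$
are determined by the later letters. So this case has probability at most
$(h+1)^22^{-g}$. This is summable over $r$ and $h\geq r^2$.

Suppose now that $i+g>t$. Dividing $c$ by $X^{\min\{i,t\}}$, we get a relation for
$\bz=B\varphi_r(\by_{r+1})$ of degree $j'\leq\min\{j,j-t+g\}$ and length $h'=h-g$. It
satisfies
\begin{equation}\label{excess}
\rho h'-j'\geq t+\eps h/2.
\end{equation}
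Put $H=j'+h'\leq2h$. If $H\leq|B|+\eps h/4$, we shorten this relation by
$\lceil\eps h/4\rceil$ and obtain a relation for $\bs_r$. For large $r$, this
contradicts Proposition \ref{word}. So we may assume that $H>|B|+\eps h/4$.

For $m\geq0$, put $H_m=|B|+mN$ and $e_m=\lfloor\eps H_m/(8N)\rfloor-1$. Let $m$ be
least with $H_m\geq H-\eps h/4$. Since $2h>rN$, we have $\eps h/4>N$ for large $r$.
Together with (\ref{excess}), this gives
$$2j'\leq H_m,\qquad H_m+e_mN\leq H,\qquad m+e_m\leq2h/N\leq t_{r+1}.$$
Thus the prefix of $\bz$ of length $H_m+e_mN$ satisfies a linear recurrence of order
at most $H_m/2$. As before, such a string is determined by its first $H_m$ letters.
So $e_m$ letters of $T_{r+1}$ are determined by the preceding ones. For given $r$ and
$m$, this event has probability at most $2^{-e_m}\leq4\cdot2^{-\eps(r+m)/8}$, which
is summable. The Borel--Cantelli lemma completes the proof.
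\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Choose the words $T_r$ so that the conclusion of Lemma \ref{random} holds for a
sequence of $\eps$ tending to $0$. Put $\bx=\by_{r_0}$ and $\xi=\sum x_ib^{-i-1}$. For
each $r$ we have $\bx=P_r\Phi_r(\by_r)$, where
$\Phi_r=\varphi_{r_0}\circ\cdots\circ\varphi_{r-1}$. This morphism sends the two
letters to distinct words of length $m_r=N_{r_0}\cdots N_{r-1}$, and
$|P_r|\leq2(r+1)m_r$.

We first bound the exponent of $\xi$. Given a large integer $q$, choose $r$ with
$r^2m_r\leq\log_bq<(r+1)^2m_{r+1}$. Put
$$Z=b^{m_r},\qquad n=\lceil\log_Zq\rceil+3,\qquad h=\lceil n/(\rho-\eps)\rceil.$$
Then $r^2\leq h\leq r^3N_r/2\leq r^7$ and $Z>4(h+1)!^2$. So Lemma \ref{pade} applies
to $\by_r$ and the associated number $\eta$. Let $A_0$ and $A_1$ be the integers with
base-$b$ digits $\Phi_r(0)$ and $\Phi_r(1)$. Then
$$b^{|P_r|}(Z-1)\xi\equiv(Z-1)(A_1-A_0)\eta\pmod1,$$
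and $1\leq q(Z-1)|A_1-A_0|\leq Z^{n-1}$. Since $\log_Zq\geq r^2$, we obtain
$$\|q\xi\|\geq Z^{-h-2-2(r+1)}=q^{-1/(\rho-\eps)+o(1)}.$$
Hence $\xi$ is irrational and $\mu(\xi)\leq1+1/\rho=\mu$.

We now bound the complexity. In $\by_r$, every block $U_r$ or $V_r$ is followed by the
same word of length $N_r-2$. A factor of this length starting after $T_r$ is therefore
determined by the type of the block in which it starts and its position in that block.
So $p(\by_r,N_r-2)\leq t_r+N_r$, and
$$p\bigl(\bx,(N_r-3)m_r\bigr)\leq|P_r|+m_r(t_r+N_r).$$
This gives $\liminf p(\xi,b,n)/n\leq1+\delta(\mu)$, and equality follows from
(\ref{bound}). Finally, $\mu(\xi)<\mu$ would contradict (\ref{bound}), because
$\delta$ is strictly decreasing on $[2,\mu_*]$.
\end{proof}

\section{Comments}

\begin{rem}
The lower bounds use only the approximations which come from repetitions. They remain
true for any aperiodic word over a finite alphabet whose Diophantine exponent (see
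\cite{Ad}) is at most $\mu$ in (\ref{bound}), and less than $\mu_*$ in Theorem
\ref{gap}. The equality case shows that, for the lower limit, nothing is gained by
considering other rational approximations.
\end{rem}

\begin{rem}
The formula $(2\mu+1)/\mu^2$ cannot give the optimal bound on all of $[2,\mu_*]$, since
it falls below $1$ when $\mu>1+\sqrt2$. Between $\mu_1$ and $\mu_*$ we give no closed
form. There, the proof of Theorem \ref{values}(iii) expresses $\delta$ through finitely
many linear programs, whose number grows as $\mu$ approaches $\mu_*$.
\end{rem}

\begin{rem}
We have not determined the optimal bound for the upper limit, and we do not claim that
$23/20$ is best possible. For $\mu$ close to $2$, the bound of \cite{BKK} is larger than
ours. Theorems BK and \ref{gap} do show that the optimal bound is discontinuous at
$\mu_*$, which suggests the following question.

\medskip
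\noindent{\bf\itshape Problem.} --- {\it Find the infimum of
$\limsup p(\xi,b,n)/n$ over all $\xi$ with $\mu(\xi)<\mu_*$.}
\end{rem}

\end{document}
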